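\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\HW}{\widehat W}
\newcommand{\HP}{\widehat\Pi}
\newcommand{\Wm}{\widehat W_{\min}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\GR}{\mathsf{GR}}
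\newcommand{\bA}{\mathbf A}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J_-}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\vskip1ex
\title[Minimal elements and diagonal coinvariants]
{Minimal elements of Weyl groups, Shi regions, and diagonal coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
The $q,t$-Catalan number is the Hilbert series of the sign component in the diagonal
coinvariant ring of a symmetric group. At $t=1$ it counts the lower ideals of the root
poset by cardinality. Stump \cite{stump} conjectured that the same holds for every Weyl
group. In this article we settle that conjecture. It is false as stated, but it becomes
true, in all types, when the coinvariant ring is replaced with its canonical quotient
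constructed by Gordon.

Let $\Delta$ be a reduced irreducible crystallographic root system of rank $n$ in a
Euclidean space $V$, with positive roots $\Delta^+$, simple roots $\Pi$, and Weyl group
$W$. Write $h$ for the Coxeter number, $e_1,\dots,e_n$ for the exponents,
$N=\#\Delta^+$, and $\cJ(\Delta^+)$ for the set of lower ideals of the root poset. Let
$R$ be the complex symmetric algebra on two copies $\{x_\lb\}$, $\{y_\lb\}$ of $V$. The
\emph{diagonal coinvariant ring} $\DR$ is the quotient of $R$ by the ideal generated by
the $W$-invariants without constant term. Denote by $\Cat(W;q,t)$ the Hilbert series of
its sign component $\DR^{\sgn}$, where $q$ and $t$ record the degrees in $y$ and $x$.
Stump's conjecture, for the Fuss parameter $m=1$, reads
\begin{equation}\label{eq:stump}
  \Cat(W;q,1)=\sum_{I\in\cJ(\Delta^+)}q^{\#I}.
\end{equation}
It refines another conjecture of \cite{stump}, namely
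\begin{equation}\label{eq:stump-dim}
  \dim\DR^{\sgn}=\prod_{i=1}^n\frac{h+e_i+1}{e_i+1}.
\end{equation}
Both hold in type $\mathbf A$, by the work of Garsia and Haiman \cite{gh,ha02}. Stump
proved them for the dihedral groups and tested them by computer in small rank.

Haiman \cite{ha94} noticed that $\dim\DR$ can exceed $(h+1)^n$, and he predicted a natural
quotient of exactly that dimension. Gordon \cite{go} constructed it from a rational
Cherednik algebra. We denote it by $\GR$ and recall the definition in
Section~\ref{sec:cher}. The ring $\GR$ is bigraded, but Gordon's character formula sees
only the difference of the two degrees. Our first result determines the size of the
component $\GR_k$ of degree $k$ in $y$.

The \emph{Shi regions} are the connected components of the complement of the hyperplanes
$(\gamma,\cdot)=0$ and $(\gamma,\cdot)=1$, $\gamma\in\Delta^+$. For such a region $\cR$, set
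\[
   d(\cR)=\#\{\gamma\in\Delta^+\mid 0<(\gamma,p)<1\ \text{ for } p\in\cR\}.
\]
For $J\subset\Pi$, let $W_J$ be the corresponding parabolic subgroup and
$\mathcal C_J=\{p\mid (\ap,p)>0\ \ \forall\ap\in J\}$.

\begin{thm}\label{thm:A}
For every Weyl group $W$ and every $J\subset\Pi$,
\[
   \sum_{k\ge0}\dim\operatorname{Hom}_{W_J}(\sgn,\GR_k)\,q^k
   =\sum_{\cR\subset\mathcal C_J}q^{d(\cR)} .
\]
In particular,
\[
  \sum_{k}\dim\GR_k\,q^k=\sum_{\cR}q^{d(\cR)}
  \qquad\text{and}\qquad
  \sum_{k}\dim\GR_k^{\sgn}\,q^k=\sum_{I\in\cJ(\Delta^+)}q^{\#I}.
\]
\end{thm}

It follows that the right-hand side of \eqref{eq:stump} is always a coefficientwise lower
bound for the left-hand side, and that \eqref{eq:stump} is equivalent to
\eqref{eq:stump-dim} (Corollary~\ref{cor:bound}). Our second result is that the bound need
not be attained.

\begin{thm}\label{thm:B}
If $W$ is of type $\mathbf E_6$, then $\dim\DR^{\sgn}\ge881$, whereas
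$\#\cJ(\Delta^+)=833$. Hence both \eqref{eq:stump} and \eqref{eq:stump-dim} fail.
\end{thm}

The proof of Theorem~\ref{thm:A} is case-free, and it involves elements like those studied by Panyushev
\cite{pa}. For a $\BZ$-grading of $\Delta$, he represents each lower ideal of $\Delta(1)$
by the \emph{minimal element} of a region, and recognises these elements by the condition
$w^{-1}(\Pi)\subset\Delta({\ge}{-}1)$. He also points out that this finite theory runs
parallel to the affine theory of Shi regions. (Minimal elements for arbitrary ideals of
$\Delta^+$ occur in \cite{st}.) In Section~\ref{sec:min} we turn the parallel into a
decomposition: within each coset of $W$, the affine minimal elements are finite minimal
elements, and the two statistics agree. In Section~\ref{sec:module} the affine minimal
elements become a basis of Gordon's module. Interpolation on the finite minimal elements,
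one coset at a time, then bounds Gordon's filtration from below
(Theorem~\ref{thm:lower}). An affine Springer fibre gives the opposite bound in
Section~\ref{sec:springer}.

Several ingredients have earlier sources. In type $\mathbf A$, the statistic $d$ was
related to $\DR$ by Armstrong \cite{arm}, and the affine Springer fibre by Hikita
\cite{hik}. The closest work is that of Carlsson and Oblomkov \cite{co}. They identify
$\DR$ with the homology of that fibre in type $\mathbf A$, and they already filter it by
means of regular nilpotent Hessenberg varieties. The module of Section~\ref{sec:module}
is a degenerate form of Cherednik's perfect representation \cite{cher}, and its geometric
realisation is known from \cite{vv,oy}. The new point is that, in every type, Gordon's
filtration coincides with the homological one.

Theorem~\ref{thm:B} is proved in Section~\ref{sec:versus} by comparing $\GR$ with a second
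quotient of $\DR$. The idea of bounding $\DR$ from below by other Cherednik modules is due
to Griffeth and Ajila \cite{gr,ag}. The characters needed here are computed in
Appendix~\ref{app}.

\section{Cherednik algebras and two kinds of filtrations}\label{sec:cher}

\noindent
All modules and cohomology groups are complex. We keep the letter $V$ for the complexified
reflection representation.

\subsection{Quotients of the coinvariant ring}
The rational Cherednik algebra $H_c$ is generated by $W$ and by two commuting families
$x_\lb$ and $y_\xi$, linear and $W$-equivariant in $\lb,\xi\in V$, subject to
\begin{equation}\label{eq:rca}
  [y_\xi,x_\lb]=(\xi,\lb)-c\sum_{\gamma\in\Delta^+}(\xi,\gamma^\vee)(\gamma,\lb)\,s_\gamma .
\end{equation}
We refer to \cite{beg,go} for the following facts. If $x,y$ have degree $1$ and $W$ has
degree $0$, then $\gr H_c=R\rtimes W$. The algebra $H_c$ acts on $\BC[x]$, with $y_\xi$
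acting as the Dunkl operator
\begin{equation}\label{eq:dunkl}
  \partial_\xi-c\sum_{\gamma\in\Delta^+}(\xi,\gamma^\vee)\,\frac{1}{x_{\gamma^\vee}}(1-s_\gamma),
\end{equation}
and this module has a unique simple quotient $L_c$. In an orthonormal basis, the elements
$\sum x_i^2$, $\sum y_i^2$, and $\mathbf h=\frac12\sum(x_iy_i+y_ix_i)$ span a copy of
$\tri$. It commutes with $W$, and its adjoint action on the span of $x_\lb,y_\lb$ is the
standard one, with $[\mathbf h,x_\lb]=x_\lb$. For a finite-dimensional module $U$, set
$\ch U(w,q)=\operatorname{tr}_U(wq^{\mathbf h})$. Put
\[
   P_r(w,q)=q^{-(r-1)n/2}\,\frac{\det(1-q^rw)}{\det(1-qw)} .
\]
By \cite{go}, the module $L=L_{1+1/h}$ has character $P_{h+1}$ and contains $\sgn$ exactly
once. The next lemma is Gordon's argument, with the $\tri$-action retained.

\begin{lm}\label{lm:quot}
Let $U$ be a finite-dimensional simple $H_c$-module whose sign component is a line $\BC v$.
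Filter $U$ by the subspaces $(H_c)_{\le j}\,v$. Then $f\mapsto fv$ induces a surjection
$\DR\to\gr U\otimes\sgn$ that commutes with $W$ and $\tri$. In particular, the
$\tri$-module $U^W$ is a quotient of $\DR^{\sgn}$.
\end{lm}
\begin{proof}
The map $R\to\gr U$ is onto because $U$ is simple. The line $\BC v$ is stable under
$\tri$, hence killed by it. Thus $Z(av)=[Z,a]v$ for $Z\in\tri$ and $a\in H_c$, so the
filtration is $\tri$-stable and the map is equivariant. An invariant of positive degree is
sent to a sign vector of positive degree in $\gr U$, that is, to zero.
\end{proof}

\begin{df}
\emph{Gordon's ring} $\GR$ is the quotient of $\DR$ obtained from $U=L$.
\end{df}

Set $F_k=\BC[x]\,\BC[y]_{\le k}\,v\subset L$. In the eigenspace $\mathbf h=a$, the term of
degree $2k+a$ of the above filtration is spanned by the vectors $f(x)g(y)v$ with $f,g$
homogeneous, $\deg f-\deg g=a$, and $\deg g\le k$. The same vectors span the intersection of
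$F_k$ with that eigenspace. Summing over $a$, we obtain an isomorphism of $W$-modules
\begin{equation}\label{eq:order}
   \GR_k\otimes\sgn\simeq F_k/F_{k-1}.
\end{equation}

\subsection{Pavings and localisation}\label{subs:loc}
Let $\BC^*$ act on a projective variety $Z$ that is paved by invariant affine cells, each
with one fixed point. Then $H^*_{\BC^*}(Z)$ is free over the polynomial ring
$H^*_{\BC^*}(\mathrm{pt})$. Give the equivariant parameter the value $1/h$. By the
localisation theorem, the resulting ring is the ring of functions on the fixed points.
Let $C_j(Z)$ be the image of $H^{2j}_{\BC^*}(Z)$ in it. This is an increasing
multiplicative filtration, and
\[
   C_j(Z)/C_{j-1}(Z)=H^{2j}(Z)
\]
functorially in $Z$. In particular, $\dim C_j(Z)$ is the number of cells of dimension at
most $j$. The Chern class of an equivariant line bundle becomes the weight of its fibre
divided by $h$.

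\section{Minimal elements, finite and affine}\label{sec:min}

\noindent
Let $\rho^\vee$ be the half-sum of the positive coroots and $\theta$ the highest root. In
Sections~\ref{sec:min}--\ref{sec:springer} we put
\[
    o=\rho^\vee/h,\qquad c=1+1/h .
\]
Let $G$ be the simply connected group with root system $\Delta$, $\g$ its Lie algebra, and
$B$ the Borel subgroup corresponding to $\Delta^+$. We write $E_\beta$ for a nonzero root
vector.

\subsection{The finite case}
For $I\in\cJ(\Delta^+)$, set
\[
  W_{\min}(I)=\{u\in W\mid u^{-1}(\Pi)\subset\Delta^+\cup(-I)\},\qquad
  d_I(u)=\#\{\gamma\in I\mid u(\gamma)\in\Delta^+\}.
\]
If $I=\Delta(0)^+\cup\Delta(1)$ for a $\BZ$-grading, the condition on $u$ is
$u^{-1}(\Pi)\subset\Delta({\ge}{-}1)$, as in \cite[Section~3]{pa}. We need the following
interpolation property.

\begin{prop}\label{prop:interp}
For $u\in W_{\min}(I)$, there is a polynomial $f$ on $V$ of degree at most $d_I(u)$ such
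that $f(u^{-1}o)\ne0$, while $f(z^{-1}o)=0$ for all $z\in W_{\min}(I)$ with $z\ne u$ and
$\ell(z)\ge\ell(u)$.
\end{prop}
\begin{proof}
Let $r=\#I$, and consider the regular nilpotent Hessenberg variety
\[
  X=\Bigl\{gB\in G/B\ \Big|\ \Ad(g^{-1})\sum_{\ap\in\Pi}E_\ap\in
  \Lie B\oplus\bigoplus_{\gamma\in I}\g_{-\gamma}\Bigr\},
\]
on which $\BC^*$ acts through $\rho^\vee$. We use two known results.
\begin{itemize}
\item The intersection $X\cap BzB/B$ is nonempty exactly when $z\in W_{\min}(I)$. It is then
an affine space of dimension $r-d_I(z)$ containing $zB$ \cite{tym,pre}.
\item The restriction $H^*(G/B)\to H^*(X)$ is onto, and $H^*(X)$ is a Poincar\'e duality
algebra with top degree $2r$ \cite{ahmms}.
\end{itemize}
Identify the fixed point $zB$ with $z^{-1}o\in V$. The Chern classes of line bundles on
$G/B$ then span the linear functions. By the surjectivity, $C_j=C_j(X)$ consists of the
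restrictions of the polynomials of degree at most $j$.

Choose a linear form $\int\vp=\sum_z a_z\vp(z)$ on $C_r$ with kernel $C_{r-1}$. By
Poincar\'e duality, for $\vp\in C_j\setminus C_{j-1}$ there is $\psi\in C_{r-j}$ with
$\int\vp\psi\ne0$. Hence the pairing $\int\vp\psi$ is nondegenerate, every $a_z$ is nonzero,
and $C_k=C_{r-1-k}^\perp$.

Let $Z\subset W_{\min}(I)$ index a closed union of cells $X_Z$. Since $H^*(X)\to H^*(X_Z)$
is onto, the restriction of $C_j$ to $Z$ is $C_j(X_Z)$. The elements of $C_k$ supported in
$Z$ are thus the functions on $Z$ orthogonal to $C_{r-1-k}(X_Z)$. They form a space of
dimension
\[
   \#Z-\dim C_{r-1-k}(X_Z)=\#\{z\in Z\mid d_I(z)\le k\}.
\]
Take $k=d_I(u)$ and compare $Z=\{z\in W_{\min}(I)\mid\ell(z)<\ell(u)\}$ with $Z\cup\{u\}$.
The dimension goes up by one, which gives $f$.
\end{proof}

\subsection{The affine case}
We regard the affine roots as the functions $\gamma+k\colon p\mapsto(\gamma,p)+k$ on $V$,
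where $\gamma\in\Delta$ and $k\in\BZ$. The simple ones are $\HP=\Pi\cup\{1-\theta\}$, and
they bound the open fundamental alcove $\bA$. The affine Weyl group $\HW=W\ltimes Q^\vee$
acts on $V$, and on functions by $wf=f\circ w^{-1}$. Every $\ap\in\HP$ takes the value $1/h$
at $o$. Since the heights of roots lie strictly between $-h$ and $h$, an affine root
$\beta$ satisfies
\begin{equation}\label{eq:heights}
\begin{aligned}
  \beta(o)=c&\iff\beta\in\HP+1,\\
  0<\beta(o)<c&\iff\beta\in\Delta^+\ \text{ or }\ 1-\beta\in\Delta^+ .
\end{aligned}
\end{equation}
Define the set of \emph{affine minimal elements} by
\[
  \Wm=\{w\in\HW\mid w^{-1}(\ap)+1\text{ is a positive affine root for all }\ap\in\HP\}.
\]
Equivalently, $w\bA$ lies in the simplex $D=\{p\mid\ap(p)>-1\ \ \forall\ap\in\HP\}$. In
particular, $W\subset\Wm$. Put
\[
   p_w=w^{-1}o,\qquad d(w)=\#\{\gamma\in\Delta^+\mid 0<(\gamma,p_w)<1\}.
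\]
By a theorem of Shi \cite{shi87} (see also \cite{thiel}), each Shi region $\cR$ contains
$p_w$ for exactly one $w\in\Wm$. Clearly $d(\cR)=d(w)$.

\begin{lm}\label{lm:aff}
\leavevmode
\begin{enumerate}
\item[(i)] For $w\in\Wm$ and $\ap\in\HP$, we have $ws_\ap\notin\Wm$ if and only if
$\ap(p_w)=c$.
\item[(ii)] There is $w_*\in\Wm$ with $p_{w_*}=c\rho^\vee$.
\item[(iii)] $d(w)=d(w^{-1})$ for all $w\in\HW$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) The only affine root that is positive on $w\bA$ and negative on $ws_\ap\bA$ is $w\ap$.
So $ws_\ap\bA$ lies outside $D$ if and only if $w\ap\in\HP+1$. By \eqref{eq:heights}, this
means that $\ap(p_w)=(w\ap)(o)$ equals $c$.

(ii) Write the alcove $\rho^\vee+\bA$ as $w_*^{-1}\bA$. Then $w_*^{-1}\HP$ consists of
$h-\theta$ and the roots $\ap-1$, $\ap\in\Pi$. Hence $w_*\in\Wm$. All these roots take the
value $1/h$ at $c\rho^\vee$, so this point is $p_{w_*}$.

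(iii) The number $N-d(w)$ counts the directions of the root hyperplanes separating $\bA$
from $w^{-1}\bA$. Apply $w$ to both alcoves.
\end{proof}

The next statement links the two kinds of minimal elements.

\begin{prop}\label{prop:coset}
Let $b$ be the shortest element of a coset $Wb\subset\HW$, and set
\[
   I_b=\{\gamma\in\Delta^+\mid(\gamma,bo)<1\}.
\]
Then $I_b\in\cJ(\Delta^+)$. If $u\in W$ and $ub\in\Wm$, then $u\in W_{\min}(I_b)$ and
$d(ub)=d_{I_b}(u)$.
\end{prop}
\begin{proof}
The point $bo$ is strictly dominant, so $I_b$ is a lower ideal. If $ubo\in D$, then
$(u^{-1}\ap,bo)>-1$ for $\ap\in\Pi$, that is, $u^{-1}\ap\in\Delta^+\cup(-I_b)$. Finally, by
Lemma~\ref{lm:aff}(iii), $d(ub)$ counts the $\gamma\in\Delta^+$ with
$0<(u^{-1}\gamma,bo)<1$. These are the positive roots in $u(I_b)$.
\end{proof}

\section{A module spanned by the minimal elements}\label{sec:module}

\noindent
Let $\cP$ be the algebra of polynomial functions on $V$. On the vector space with basis
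$[w]$, $w\in\HW$, define operators $f\in\cP$ and $T_\ap$, $\ap\in\HP$, by
\begin{equation}\label{eq:action}
   f[w]=f(p_w)[w],\qquad
   T_\ap[w]=\Bigl(1-\frac{c}{\ap(p_w)}\Bigr)[ws_\ap]+\frac{c}{\ap(p_w)}\,[w].
\end{equation}
Evaluation at the points $p_w$ embeds this space in $\cP^*$. Here $T_\ap$ is the transpose
of
\begin{equation}\label{eq:DL}
    T_\ap^*f=s_\ap f+c\,\frac{f-s_\ap f}{\ap}.
\end{equation}
These are the operators of the polynomial representation of a graded Hecke algebra, and
they satisfy the Coxeter relations \cite{lu}. (Each relation involves a finite subgroup of
$\HW$, which fixes a point of $V$.) Hence $s_\ap\mapsto T_\ap$ extends to a representation
$T$ of $\HW$. Directly from \eqref{eq:action},
\begin{equation}\label{eq:cross}
    T_\ap f=(s_\ap f)\,T_\ap+c\,\frac{f-s_\ap f}{\ap}\qquad(f\in\cP).
\end{equation}
Let $M$ be the span of all $[w]$ with $w\in\Wm$, and let $v=\sum_{u\in W}\sgn(u)[u]\in M$.

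\begin{lm}\label{lm:simple}
The space $M$ is stable and irreducible under $\cP$ and $T(\HW)$. The vector $v$ spans a
sign representation of $W$.
\end{lm}
\begin{proof}
By Lemma~\ref{lm:aff}(i), for $w\in\Wm$ the coefficient of $[ws_\ap]$ in $T_\ap[w]$ vanishes
exactly when $ws_\ap\notin\Wm$. So $M$ is stable. As the points $p_w$ are distinct, a
submodule is spanned by basis vectors. Any two alcoves in the convex set $D$ are joined by
a gallery inside $D$, whence irreducibility. Lastly,
$(1+T_\ap)[w]=(1+T_\ap)[ws_\ap]$, so $T_\ap v=-v$ for $\ap\in\Pi$.
\end{proof}

The passage to the rational algebra is standard, cf.\ \cite{cher,vv}. We give the proof
because we must keep track of the filtration.

\begin{prop}\label{prop:ML}
There is a $W$-isomorphism $M\simeq L$ under which
\[
   F_k=\operatorname{span}\{f\,T(g)v\mid g\in\HW,\ f\in\cP,\ \deg f\le k\}.
\]
\end{prop}
\begin{proof}
1. Let $f$ be affine-linear. Induction on $\ell(g)$, using \eqref{eq:cross}, gives
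\[
  T(g)\,f\,T(g)^{-1}=gf-c\sum_{\beta>0,\ g^{-1}\beta<0}(gf,\beta^\vee)\,T(s_\beta),
\]
where the inner product refers to the linear parts. Let $e^\lb\in\BC[Q^\vee]$ act as $T$ of
the translation by $\lb$. If $g$ is this translation and $\lb$ is dominant, the sum runs
over $\beta=k-\gamma$ with $\gamma\in\Delta^+$ and $1\le k\le(\gamma,\lb)$. For such $\beta$
we have $T(s_\beta)=e^{k\gamma^\vee}T(s_\gamma)$. Regard $\xi\in V$ as a linear function.
Summing a geometric progression, we find for $\vp=e^\lb$ that
\[
  [\xi,\vp]=\partial_\xi\vp-c\sum_{\gamma\in\Delta^+}(\xi,\gamma^\vee)\,
  \frac{\vp-s_\gamma\vp}{1-e^{-\gamma^\vee}}\,T(s_\gamma),
\]
where $\partial_\xi e^\lb=(\xi,\lb)e^\lb$. Both sides are derivations in $\vp$, so the
formula holds on all of $\BC[Q^\vee]$.

2. The vector $[w_*]$ of Lemma~\ref{lm:aff}(ii) is $W$-invariant, since $\ap(p_{w_*})=c$ for
$\ap\in\Pi$. Hence $\xi\vp[w_*]=(D_\xi\vp)[w_*]$, where
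\[
  D_\xi=\partial_\xi-c\sum_{\gamma\in\Delta^+}(\xi,\gamma^\vee)\,
  \frac{1}{1-e^{-\gamma^\vee}}(1-s_\gamma)+c(\xi,\rho^\vee).
\]
By irreducibility, $\vp\mapsto\vp[w_*]$ identifies $M$ with $\BC[Q^\vee]/\mathfrak a$, for an
ideal $\mathfrak a$ stable under $W$ and all $D_\xi$. The operators $T_\ap$ preserve the sum
of the coefficients of a vector. Therefore $\mathfrak a$ lies in the augmentation ideal
$\mathfrak m$. As $D_\xi\mathfrak m^j\subset\mathfrak m^{j-1}$, the proper ideal
$\bigcap_j(\mathfrak a+\mathfrak m^j)$ is also stable, so it equals $\mathfrak a$. Since $M$
is finite-dimensional, $\mathfrak a$ contains a power of $\mathfrak m$.

3. Putting $e^\lb=\exp x_\lb$, we may thus regard $M$ as a quotient of $\BC[[x]]$, and of
$\BC[x]$. The algebras $\BC\HW$, $\BC[[x]]\rtimes W$, and $\BC[x]\rtimes W$ have the same
image $\mathcal B$ in $\operatorname{End}M$. The function $(1-e^{-z})^{-1}-z^{-1}$ is regular
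at $0$, so $D_\xi$ differs from the operator \eqref{eq:dunkl} by an element of
$\BC[[x]]\rtimes W$. It follows that $M$ is a simple quotient of the $H_c$-module $\BC[x]$,
that is, $M\simeq L$. Moreover, $\xi-y_\xi\in\mathcal B$.

Let $\mathcal B_1=\mathcal B+\sum_\xi\xi\mathcal B=\mathcal B+\sum_\xi y_\xi\mathcal B$. By
\eqref{eq:cross} and \eqref{eq:rca}, for $k\ge1$ its $k$-th power equals both
$\cP_{\le k}\mathcal B$ and $\mathcal B\,\BC[y]_{\le k}$. These two spaces also agree for
$k=0$. Applying them to $v$ gives the formula for $F_k$.
\end{proof}

\begin{thm}\label{thm:lower}
There is a basis $\{v_w\mid w\in\Wm\}$ of $M$ with $v_w\in F_{d(w)}$. Consequently,
\[
   \dim F_k\ge\#\{w\in\Wm\mid d(w)\le k\}.
\]
\end{thm}
\begin{proof}
Write $w=ub$ as in Proposition~\ref{prop:coset}. Take a reduced expression
$b=s_{\ap_1}\cdots s_{\ap_l}$ with $\ap_j\in\HP$, and put
$\beta_j=s_{\ap_1}\cdots s_{\ap_{j-1}}(\ap_j)$. Expanding
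$T(b^{-1})v=T_{\ap_l}\cdots T_{\ap_1}v$ by \eqref{eq:action}, we get
\[
  T(b^{-1})v=\sum_{z\in W}\sgn(z)\prod_{j=1}^l\Bigl(1-\frac{c}{(z\beta_j)(o)}\Bigr)[zb]
  +\cdots,
\]
where the omitted terms belong to cosets $Wb'$ with $\ell(b')<\ell(b)$.

The coefficient of $[ub]$ is nonzero. Indeed, each $u\beta_j$ is negative on $ub\bA$. Since
$ub\bA\subset D$, it cannot belong to $\HP+1$, and so $(u\beta_j)(o)\ne c$.

By Proposition~\ref{prop:coset}, $u\in W_{\min}(I_b)$. Let $f$ be the polynomial given by
Proposition~\ref{prop:interp}; its degree is at most $d_{I_b}(u)=d(w)$. Set
\[
    v_w=(f\circ b)\,T(b^{-1})v\in F_{d(w)} .
\]
The function $f\circ b$ multiplies $[zb]$ by $f(z^{-1}o)$. Only elements $zb\in\Wm$ occur in
$T(b^{-1})v$, and for them $z\in W_{\min}(I_b)$. Therefore $[ub]$ occurs in $v_w$, and any
other $[zb]$ that occurs has $\ell(z)<\ell(u)$. Order $\Wm$ lexicographically by
$(\ell(b),\ell(u))$, breaking ties arbitrarily. The matrix of the vectors $v_w$ is then
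triangular with nonzero diagonal.
\end{proof}

\section{An affine Springer fibre and the Shi regions}\label{sec:springer}

\noindent
Let $\bI\subset G(\BC((t)))$ be the Iwahori subgroup corresponding to $\bA$; the root space
of $\gamma+k$ is $t^k\g_\gamma$. For $J\subsetneq\HP$, let $\bP_J\supset\bI$ be the standard
parahoric subgroup. The element
\[
   \zeta=\sum_{\ap\in\HP}E_{\ap+1}=t\Bigl(\sum_{\ap\in\Pi}E_\ap+tE_{-\theta}\Bigr)
\]
is regular semisimple, being a multiple of Kostant's cyclic element. Set
\[
   Y_J=\{g\bP_J\mid\Ad(g^{-1})\zeta\in\Lie\bP_J\},\qquad Y=Y_\varnothing .
\]
Let $z\in\BC^*$ act by $\rho^\vee(z)$ combined with $t\mapsto z^ht$. The root space of
$\beta$ has weight $h\beta(o)$. Hence $\zeta$ has weight $h+1$, and each $Y_J$ is invariant.
The fixed points in the affine flag variety are the $w\bI$, $w\in\HW$.

We use the paving theorem of Goresky, Kottwitz, and MacPherson
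\cite[Sections~3 and~4]{gkm}; see also \cite{som,oy}. For $\zeta$, it says that
$Y\cap\bI w\bI/\bI$ is nonempty exactly when $w\bI\in Y$, that is, when $w\in\Wm$. It is then
an affine space of dimension
\[
    \#\{\beta\mid 0<\beta(o)<c,\ \beta(wo)<0\}.
\]
By \eqref{eq:heights} and Lemma~\ref{lm:aff}(iii), this dimension is $N-d(w)$. Thus
Section~\ref{subs:loc} gives a filtration $C_j=C_j(Y)$ of the space $M^*$ of functions on
$\Wm$, with
\begin{equation}\label{eq:dimC}
    \dim C_j=\#\{w\in\Wm\mid d(w)\ge N-j\}.
\end{equation}

\begin{lm}\label{lm:geom}
\leavevmode
\begin{enumerate}
\item[(i)] Multiplication by a polynomial of degree $k$ takes $C_j$ into $C_{j+k}$.
\item[(ii)] Each $C_j$ is stable under the transposed operators $T_\ap^*$, $\ap\in\HP$.
\item[(iii)] $C_{N-1}$ annihilates $v$.
\end{enumerate}
\end{lm}
\begin{proof}
For $\ap\in\HP$, let $\pi$ be the $\mathbb P^1$-bundle $g\bI\mapsto g\bP_{\{\ap\}}$, and let
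$\mathcal L$ be its relative tangent bundle. The fibre of $\mathcal L$ at $w\bI$ is the root
space of $-w\ap$. So its Chern class is the function $w\mapsto-\ap(p_w)$.

(i) This is now clear, since $\HP$ spans the affine-linear functions.

(ii) Put $\tilde Y=\pi^{-1}(Y_{\{\ap\}})$. The class of $\zeta$ in
$\Ad(g)\Lie\bP_{\{\ap\}}/\Ad(g)\Lie\bI$ defines a section of $\mathcal L$ over $\tilde Y$,
with zero set $Y$. This section becomes invariant after $\mathcal L$ is twisted by the
character of weight $-(h+1)$. It therefore gives an Euler class in
$H^2_{\BC^*}(\tilde Y,\tilde Y\setminus Y)$, whose restriction to the fixed points is
$-(\ap+c)$.

Cohomology with supports in $Y$ is a module over $H^*_{\BC^*}(Y)$. Multiplication by the
Euler class, integration along $\pi$, and pull-back yield maps
\[
  H^{2j}_{\BC^*}(Y)\to H^{2j+2}_{\BC^*}(\tilde Y)\to H^{2j}_{\BC^*}(Y_{\{\ap\}})
  \to H^{2j}_{\BC^*}(Y).
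\]
On the fixed points, the first map sends $\vp$ to $-(\ap+c)\vp$, extended by zero. By
localisation on $\mathbb P^1$, the composite sends $\vp$ to the function
\[
  w\longmapsto\frac{(c+a)\vp(w)-(c-a)\vp(ws_\ap)}{a},\qquad a=\ap(p_w).
\]
By \eqref{eq:action}, this is $\vp+T_\ap^*\vp$.

(iii) As $\zeta\in t\g[[t]]$, the variety $Y$ contains $G/B$. An equivariant class of degree
less than $2N$ has zero integral over $G/B$. The product of the tangent weights at $uB$ is
$\sgn(u)$ times a nonzero constant, so the localisation formula gives
$\sum_{u\in W}\sgn(u)\vp(u)=0$.
\end{proof}

\begin{thm}\label{thm:equal}
For all $k$, the space $F_k$ is the annihilator of $C_{N-1-k}$. Hence the $W$-module
$\GR_k\otimes\sgn$ is dual to $H^{2(N-k)}(Y)=C_{N-k}/C_{N-k-1}$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:ML} and Lemma~\ref{lm:geom}, $F_k$ lies in this annihilator. By
\eqref{eq:dimC}, the annihilator has dimension $\#\{w\in\Wm\mid d(w)\le k\}$. Now apply
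Theorem~\ref{thm:lower} and \eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:equal}, we have to count the $W_J$-invariants in $H^{2(N-k)}(Y)$.

Note that $w$ is shortest in $wW_J$ if and only if $p_w\in\mathcal C_J$. For such $w$, the
projection $\bI w\bI/\bI\to\bI w\bP_J/\bP_J$ is an isomorphism, and
\[
   \Lie\bI\cap\Ad(w)\Lie\bP_J=\Lie\bI\cap\Ad(w)\Lie\bI .
\]
Since $\Ad(\bI)\zeta\subset\Lie\bI$, the projection identifies $Y\cap\bI w\bI/\bI$ with
$Y_J\cap\bI w\bP_J/\bP_J$. Thus $Y_J$ is paved by cells of dimension $N-d(\cR)$, one for each
Shi region $\cR\subset\mathcal C_J$. Each is the isomorphic image of a cell of $Y$. So
$H_*(Y)\to H_*(Y_J)$ is onto, and $H^*(Y_J)\to H^*(Y)$ is injective.

By \eqref{eq:action}, $T_\ap^*\vp=\vp$ if and only if $\vp(w)=\vp(ws_\ap)$ whenever both
elements lie in $\Wm$. By Lemma~\ref{lm:aff}(i), one can pass from any $w\in\Wm$ to the
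shortest element of $wW_J$, by steps that lower the length, without leaving $\Wm$. Hence the
$W_J$-invariants in $M^*$ are exactly the functions pulled back from the fixed points of
$Y_J$. The image of $H^*(Y_J)$ therefore lies in $H^*(Y)^{W_J}$ and has the same total
dimension. The two spaces coincide, and the first formula follows.

The two special cases are $J=\varnothing$ and $J=\Pi$. For the latter we use Shi's bijection
\cite{shi97} between the dominant regions and $\cJ(\Delta^+)$, which takes $\cR$ to
$\{\gamma\in\Delta^+\mid(\gamma,\cdot)<1\text{ on }\cR\}$.
\end{proof}

Since $\GR$ is a bigraded quotient of $\DR$, and $\#\cJ(\Delta^+)$ is the product in
\eqref{eq:stump-dim}, we obtain the following.

\begin{cor}\label{cor:bound}
For every Weyl group, $\Cat(W;q,1)-\sum_{I\in\cJ(\Delta^+)}q^{\#I}$ has nonnegative
coefficients. It vanishes if and only if \eqref{eq:stump-dim} holds for $W$.
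\end{cor}

\section{Gordon's ring versus the full coinvariant ring}\label{sec:versus}

\noindent
In this section $W$ is of type $\mathbf E_6$ and $(\gamma,\gamma)=2$ for all roots. The
exponents are $1,4,5,7,8,11$, and $h=12$. Up to a scalar, the only invariant of degree $4$
is the square of the quadratic form. Taking traces to find the constants, we obtain
\begin{equation}\label{eq:design}
\begin{aligned}
 \sum_{\gamma\in\Delta^+}(\gamma,\xi)(\gamma,\lb)&=12\,(\xi,\lb),\\
 \sum_{\gamma\in\Delta^+}(\gamma,\xi)(\gamma,\lb)(\gamma,\mu)(\gamma,\nu)
 &=3\bigl((\xi,\lb)(\mu,\nu)+(\xi,\mu)(\lb,\nu)+(\xi,\nu)(\lb,\mu)\bigr).
\end{aligned}
\end{equation}
The finite-dimensional $H_c$-modules in this type were studied by Norton \cite{nor}. The one
that we need can be written down directly.

\begin{lm}\label{lm:28}
There is a simple $H_{1/6}$-module $U$ with $\ch U=1+\Lambda^2V+(q+q^{-1})V$.
\end{lm}
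\begin{proof}
Let $U=V^-\oplus U^0\oplus V^+$, where $V^\pm$ are copies of $V$ and
$U^0=\BC\oplus\Lambda^2V$. Write $\iota_\lb$ for contraction with $\lb$, and define
\[
\begin{aligned}
  a_\lb&\colon V\to U^0, & a_\lb(\mu)&=(\lb,\mu)+\lb\wedge\mu,\\
  b_\lb&\colon U^0\to V, & b_\lb(z+\omega)&=\tfrac12(z\lb-\iota_\lb\omega).
\end{aligned}
\]
Let $x_\lb$ act by $a_\lb\colon V^-\to U^0$, by $b_\lb\colon U^0\to V^+$, and by zero on
$V^+$. Let $y_\lb$ act by $-a_\lb\colon V^+\to U^0$, by $b_\lb\colon U^0\to V^-$, and by zero
on $V^-$. The expression
\[
   b_\xi a_\lb(\mu)=\tfrac12\bigl((\lb,\mu)\xi+(\xi,\mu)\lb-(\xi,\lb)\mu\bigr)
\]
is symmetric in $\xi$ and $\lb$. So the $x$'s commute, the $y$'s commute, and
$[y_\xi,x_\lb]=b_\xi a_\lb$ on $V^\pm$. On $U^0$, the commutator is
$-a_\xi b_\lb-a_\lb b_\xi$. This is $-(\xi,\lb)$ on $\BC$ and
$\frac12(\xi\wedge\iota_\lb+\lb\wedge\iota_\xi)$ on $\Lambda^2V$.

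On the other hand, $s_\gamma=1-\gamma\wedge\iota_\gamma$ on $\Lambda^kV$. By
\eqref{eq:design}, the right-hand side of \eqref{eq:rca} with $c=1/6$ acts there as
\[
   \bigl(\tfrac k2-1\bigr)(\xi,\lb)+\tfrac12(\xi\wedge\iota_\lb+\lb\wedge\iota_\xi).
\]
For $k=0,1,2$, this agrees with the commutators just found, so $U$ is a module.

The invariant line $\BC$ is killed by $\tri$. Hence $\mathbf h$ acts by $-1,0,1$ on
$V^-,U^0,V^+$. The four summands $V^-,\BC,\Lambda^2V,V^+$ are irreducible and pairwise
non-isomorphic under $W$ and $\mathbf h$, and each of them generates $U$. Thus $U$ is simple.
\end{proof}

We now use Rouquier's scaling theorem \cite[Section~5]{rou}. If $m>2$ and $r>0$ is prime to
$2m$, then the categories $\mathcal O$ of $H_{1/m}$ and $H_{r/m}$ are equivalent as highest
weight categories. The labels of the standard modules are permuted through a Galois action
on the characters of the generic Hecke algebra. In type $\mathbf E_6$, that algebra splits
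over $\mathbb Q(q)$ \cite{bc}, so the labels are unchanged. The standard module with label
$\tau$ has character $q^{n/2-c\kappa(\tau)}\tau(w)/\det(1-qw)$, where $\kappa(\tau)$ is the
scalar by which the sum of all reflections acts on $\tau$. Therefore a finite-dimensional
simple module $U$ corresponds to a finite-dimensional simple module $U'$ with
\begin{equation}\label{eq:scale}
    \ch U'(w,q)=P_r(w,q)\,\ch U(w,q^r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply \eqref{eq:scale} with $m=6$ and $r=7$ to the module of Lemma~\ref{lm:28}. We get a
simple $H_{7/6}$-module $U'$ with
\[
    \ch U'=P_7\cdot\bigl(1+\Lambda^2V+(q^7+q^{-7})V\bigr).
\]
Let $A_k$ be the multiplicity of $\Lambda^kV$ in $P_7$; it is a Laurent polynomial in $q$.
Since $\Lambda^kV\otimes\sgn\simeq\Lambda^{6-k}V$, the sign component of $U'$ has character
$A_6+A_4+(q^7+q^{-7})A_5$. By Proposition~\ref{prop:app}, this equals $1$. So
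Lemma~\ref{lm:quot} applies to both $L$ and $U'$, and both $L^W$ and $(U')^W$ are quotients
of the $\tri$-module $\DR^{\sgn}$. Their characters are
\[
  q^{-36}\prod_{i=1}^6\frac{1-q^{13+e_i}}{1-q^{1+e_i}}
  \qquad\text{and}\qquad A_0+A_2+(q^7+q^{-7})A_1 .
\]
By Proposition~\ref{prop:app}, the simple $\tri$-module of highest weight $j\le9$ occurs in
them with the following multiplicities:
\[
\begin{array}{c|cccccccccc}
 j      &0&1&2&3&4&5&6&7&8&9\\ \hline
 L^W    &2&0&0&2&1&1&3&1&2&3\\
 (U')^W &3&0&1&3&1&2&4&2&3&4
\end{array}
\]
The second row exceeds the first by one for $j=0,2,3,5,6,7,8,9$. Each of these eight simple
modules therefore occurs in the kernel of $\DR^{\sgn}\to L^W$. As $\dim L^W=833$,
\[
   \dim\DR^{\sgn}\ge833+(1+3+4+6+7+8+9+10)=881. \qedhere
\]
\end{proof}

\begin{rmk}
Here is a numerical check on the method; it is not part of the proof. In type $\mathbf D_4$,
the analogue of $U$ has parameter $1/2$, which the theorem quoted above excludes. Suppose
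that one nevertheless uses \eqref{eq:scale} with $r=3$, and compares the whole modules $U'$
and $L$. The excess multiplicities are then $6,8,6$ for $j=0,1,2$, of total dimension $40$.
This matches the value $\dim\DR=7^4+40$ found by computer in \cite{ha94}.
\end{rmk}

\begin{rmk}
We do not know whether $881$ is the exact dimension, or whether \eqref{eq:stump-dim} holds
for all classical types. Theorem~\ref{thm:A} concerns one grading and the Fuss parameter
$m=1$. It does not supply a second statistic that would give the full bigraded Hilbert
series of $\GR$.
\end{rmk}

\appendix
\section{Some graded multiplicities in type $\mathbf E_6$}\label{app}

\noindent
Let $\chi_j=(q^{j+1}-q^{-j-1})/(q-q^{-1})$. For $j\ge0$, this is the character of the simple
$\tri$-module of highest weight $j$. Its multiplicity in a symmetric Laurent polynomial $A$
is the coefficient of $q^{-j}$ in $(1-q^2)A$.

\begin{prop}\label{prop:app}
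We have $A_4=1$, $A_5=A_6=0$, and
\begin{align*}
 A_0&=\chi_0+\chi_3+\chi_6+\chi_8+\chi_9+\chi_{12}+\chi_{13}+\chi_{18},\\
 A_1&=\chi_1+\chi_2+2\chi_4+2\chi_5+2\chi_7+2\chi_8+\chi_9+\chi_{10}+\chi_{11}
      +\chi_{12}+\chi_{13}+\chi_{14}+\chi_{17},\\
 A_2&=2\chi_0+2\chi_3+\chi_4+\chi_5+2\chi_6+\chi_7+\chi_8+2\chi_9+\chi_{12}+\chi_{13}.
\end{align*}
Moreover, modulo the span of the $\chi_j$ with $j\ge10$,
\begin{align*}
 (q^7+q^{-7})A_1&\equiv\chi_2+\chi_5+\chi_6+\chi_7+\chi_8+\chi_9,\\
 \ch L^W&\equiv2\chi_0+2\chi_3+\chi_4+\chi_5+3\chi_6+\chi_7+2\chi_8+3\chi_9 .
\end{align*}
\end{prop}
\begin{proof}
1. The algebra $H_{1/12}$ has a one-dimensional module on which $W$ acts trivially and $x,y$
act by zero. By \eqref{eq:scale}, $P_7$ is the character of an $H_{7/12}$-module. So each
$A_k$ is the character of an $\tri$-module.

Since $7$ does not divide $\#W$, the function $P_7(w,1)=7^{\dim V^w}$ is the permutation
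character of $Q^\vee/7Q^\vee$. The orbits correspond to the points of $Q^\vee$ in the closure
of $7\bA$. Such a point has seven nonnegative integer coordinates, indexed by $\HP$, whose
sum with the weights $1,1,1,2,2,2,3$ is $7$. If $s$ coordinates are nonzero, the stabiliser
is a reflection group whose fixed space has dimension $s-1$. The orbit then contributes
$\binom{s-1}{k}$ to $A_k(1)$.

Clearly $s\le5$, and there are three solutions with $s=5$. Exactly one of them lies in
$Q^\vee$, namely $\varpi_1+\varpi_3+\varpi_5+\varpi_6$ in Bourbaki's numbering. Hence
$A_5=A_6=0$ and $A_4=1$.

2. We use Solomon's formula \cite{sol} and its analogue for the reflection representation
\cite{rs}:
\begin{align*}
 \frac1{\#W}\sum_w\frac{\det(1+tw)}{\det(1-qw)}
   &=\prod_{i=1}^n\frac{1+tq^{e_i}}{1-q^{1+e_i}},\\
 \frac1{\#W}\sum_w\operatorname{tr}_V(w)\,\frac{\det(1+tw)}{\det(1-qw)}
   &=\frac{q+t}{1+tq^{h-1}}\Bigl(\sum_{i=1}^nq^{e_i-1}\Bigr)
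     \prod_{i=1}^n\frac{1+tq^{e_i}}{1-q^{1+e_i}} .
\end{align*}
Substituting $t=-q^7$ and $t=-q^{13}$, and cancelling, we find
\begin{align*}
 q^{18}(1-q^2)A_0&=\frac{(1-q^{11})(1-q^{14})(1+q^5+q^{10})(1+q^9)}{1-q^6},\\
 q^{18}(1-q^2)A_1&=\frac{(1-q^{11})(1-q^{14})(1+q^5+q^{10})(q+q^5)}{1-q^3},\\
 q^{36}(1-q^2)\ch L^W&=\frac{(1-q^{14})(1-q^{17})(1-q^{20})(1-q^{21})(1+q^9)(1+q^{12})}
   {(1-q^5)(1-q^6)(1-q^8)} .
\end{align*}
Expanding gives the stated expressions for $A_0$, $A_1$, and $\ch L^W$. The one for
$(q^7+q^{-7})A_1$ follows from $(q^7+q^{-7})\chi_j=\chi_{j+7}+\chi_{j-7}$ and
$\chi_{-j}=-\chi_{j-2}$.

3. As $\Lambda^kV$ has no invariants for $k>0$,
\[
  \sum_k(-q)^kA_k=\frac{q^{-18}}{\#W}\sum_w\det(1-q^7w)=q^{-18}.
\]
By step 1, this reads $q^{-3}A_0-q^{-2}A_1+q^{-1}A_2-A_3+q=q^{-21}$. Replace $q$ with $q^{-1}$
and subtract, using the symmetry of the $A_k$. The term $A_3$ cancels, and we obtain
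\[
    A_2=\chi_{20}+1+\chi_1A_1-\chi_2A_0 .
\]
The Clebsch--Gordan rule now gives the formula for $A_2$.
\end{proof}

\end{document}
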